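# CM lifts of Abelian Varieties over Finite Fields up to Direct Factors

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** We prove that every abelian variety $A$ over a finite field $k$ is a direct factor of the special fibre of an abelian scheme with complex multiplication over a discrete valuation ring of mixed characteristic with residue field $k$. No isogeny and no extension of $k$ is needed, and the action of the whole endomorphism ring of $A$ lifts. Over $\overline{\mathbb F}_p$ we find $B$, isogenous to a power of $A$, such that both $B$ and $A\times B$ have CM lifts.

## 1. Introduction

Let $p$ be a prime. Let $k$ be either the field with $q=p^r$ elements or $\overline{\mathbb F}_p$. An abelian scheme of relative dimension $d$ has *complex multiplication* if its endomorphism algebra contains an étale $\mathbb Q$-algebra of dimension $2d$. A *CM lift* of an abelian variety $A$ over $k$ is such an abelian scheme, with special fibre $A$, over a finite, totally ramified discrete valuation ring extension of $W(k)$.

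Honda and Tate obtain a CM lift after changing both $A$ and $k$ (see [Ta2, Thm. 2]). Zink extended their theorem to abelian varieties with endomorphisms [Zi]. With the Langlands–Rapoport conjecture in view, Vasiu posed the problem for Shimura $F$-crystals and solved forms of it in several cases [Va]. For Shimura varieties of Hodge type, CM lifts of isogeny classes were then constructed by Kisin [Ki], and at parahoric levels in [Zh] and [GLX].

**1.1. Three operations.** All these results allow the first two of the following operations, whose names we take from [Va].

$\mathfrak O_1$: *extend the finite field $k$.*

$\mathfrak O_2$: *replace $A$ by an isogenous abelian variety.*

$\mathfrak O_3$: *replace $A$ by a product $A\times B$.*

The first two can lose the isomorphism class of $A$. After the third, $A$ is still present as the image of an idempotent.

**1.1.1. Review.** Oort showed that $\mathfrak O_2$ cannot be omitted [Oo]. Chai, Conrad, and Oort showed that $\mathfrak O_1$ cannot be omitted either; they also showed that $\mathfrak O_2$ alone suffices if non-normal base rings are allowed [CCO]. Jing related CM lifts to the lifting of finite subgroups and found new obstructions [Ji]. Certain superspecial surfaces are treated in [Ya].

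The strongest general result without $\mathfrak O_2$ is negative. By Kisin, Lam, Shankar, and Srinivasan [KLSS], only finitely many $p$-divisible groups of a given height over $\overline{\mathbb F}_p$ have CM lifts. In particular, only finitely many supersingular abelian varieties of a given dimension do.

**1.2. Main Problem.** *Decide whether $\mathfrak O_3$ can take the place of both $\mathfrak O_1$ and $\mathfrak O_2$.*

We show that it always can.

**1.2.1. Theorem.** *Let $A$ be an abelian variety over a finite field $k$. There exists an abelian variety $B$ over $k$ such that $A\times B$ has a CM lift $\mathcal C$. One can moreover arrange the following.*

**(a)** *The ring $\mathrm{End}(A)$ acts on $B$, and its diagonal action on $A\times B$ lifts to $\mathcal C$.*

**(b)** *If $p>2$ and $\lambda_A$ is a principal polarization of $A$, then $B$ has a principal polarization $\lambda_B$ such that $\lambda_A\times\lambda_B$ lifts to $\mathcal C$.*

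**1.2.2. Theorem.** *Let $A$ be an abelian variety over $\overline{\mathbb F}_p$. There exists an abelian variety $B$, isogenous to a power of $A$, such that both $B$ and $A\times B$ have CM lifts.*

Thus the reductions of CM abelian varieties generate the Grothendieck group, for direct products, of abelian varieties over $\overline{\mathbb F}_p$. No additive invariant with values in a group can detect the failure of CM lifting.

**1.3. The classical ordinary context.** For ordinary abelian varieties, the Serre–Tate canonical lift is a functor. Theorem 1.2.1 (a) gives a substitute valid for all Newton polygons.

**1.3.1. Corollary.** *Let $k$ be finite and let $g\ge1$. On the category of abelian varieties over $k$ of dimension at most $g$ there exist additive functors $A\mapsto B(A)$ and $A\mapsto\mathcal C(A)$ such that $\mathcal C(A)$ is, functorially in $A$, a CM lift of $A\times B(A)$ over one fixed base.*

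**1.4. On results and tools.** The central result is Basic Theorem 4.1. It lifts an arbitrary isogeny of the special fibre of a suitable $p$-divisible group, after a CM factor has been added. The dimension of $B$ cannot be bounded in terms of that of $A$, and Theorem 1.2.2 is false over finite fields (see 8.3). We do not know whether $B$ can be a power of $A$, or whether 1.2.1 (b) holds for $p=2$. Of the additional structures considered in [Va], we treat only endomorphisms and polarizations.

We use five tools. The third and fourth are developed here.

**T1.** The classification of $p$-divisible groups over perfectoid rings, due to Fargues, Scholze–Weinstein, Gabber, and Lau (see [SW1,2]).

**T2.** Unramified twists that make a Galois representation totally ramified. In [KLSS] this device proves finiteness; here it keeps the residue field fixed.

**T3.** An approximation of $\varphi$-lattices in characteristic $p$ by quotients of lattices attached to CM groups.

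**T4.** A construction of finite subgroups of a product that are graphs in characteristic $0$ and products in characteristic $p$.

**T5.** For the passage to abelian varieties: Robinson's perturbation of Chebyshev polynomials [Ro], Zarhin's trick [Za2], and Harder's approximation of tori [Ha], used as in [Va, Lem. 7.2].

**1.4.1. On contents.** Section 2 fixes the base field and the language. Section 3 develops T3. Section 4 states two basic results on $p$-divisible groups, which are proved in Sections 5 and 6. Sections 7 and 8 prove Theorems 1.2.1 and 1.2.2.

## 2. Preliminaries

Subsections 2.1 and 2.2 concern groups over $p$-adic fields. Subsections 2.3 to 2.6 introduce the groups used in Sections 3 to 6.

**2.1. Notations and conventions.** We write $\mathrm{End}^0=\mathrm{End}\otimes\mathbb Q$. An *order* is a $\mathbb Z_p$-order in a semisimple $\mathbb Q_p$-algebra. If $S$ is an order and $G$ is a $p$-divisible group, then $S\otimes G$ is a power of $G$ on which $S$ acts by left multiplication. The Tate module of $G$ is $T(G)$. The slope of an isoclinic group is its dimension divided by its height. A group is *local-local* if its special fibre has no slope $0$ or $1$.

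For the rest of 2.1 and in 2.2, $k$ is finite. Frobenius endomorphisms are denoted by $\pi$. Up to isogeny, the $p$-divisible groups over $k$ with semisimple $\pi$ form a semisimple category. Those whose eigenvalues are the conjugates of a given $\omega\in\overline{\mathbb Q}_p$ correspond to modules over a central simple $\mathbb Q_p(\omega)$-algebra. For an abelian variety $A$ over $k$, Tate proved that $\pi$ is semisimple, that $\mathrm{End}(A)\otimes\mathbb Z_p=\mathrm{End}(A[p^\infty])$, and that maximal étale subalgebras of $\mathrm{End}^0(A)$ have dimension $2\dim A$. See [WM] for these facts.

Let $K/\mathbb Q_p$ be finite with residue field $k$. A $p$-divisible group $\mathcal G$ over $O_K$ is *CM* if $\mathrm{End}^0(\mathcal G)$ contains an étale algebra whose dimension is the height. A CM lift is *$S$-linear* if a given action of $S$ lifts to it. The étale algebra need not commute with $S$.

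For $u\in\mathrm{Aut}(\mathcal G)$, étale descent on each $\mathcal G[p^n]$ gives an unramified twist $\mathcal G^u$ whose special fibre has Frobenius $\pi u$. Endomorphisms that commute with $u$ act on $\mathcal G^u$. We twist groups over $k$ in the same way.

**2.2. Lemma.** *Let $\mathcal G$ be CM over $O_K$. The centre $\mathcal Z$ of $\mathrm{End}^0(\mathcal G)$ is étale, and its commutant in $\mathrm{End}^0(\mathcal G_k)$ is $\mathrm{End}^0(\mathcal G)$. In particular $\pi\in\mathcal Z$. Every isogeny factor of $\mathcal G$ is CM.*

*Proof:* The space $T(\mathcal G)[1/p]$ is free of rank one over the given étale algebra. So the Galois image generates an étale algebra $\mathcal Z$, and $\mathrm{End}^0(\mathcal G)=\mathrm{End}_{\mathcal Z}(T(\mathcal G)[1/p])$ by [Ta1]. This identifies the centre and proves the last assertion.

For the commutant we can assume that $\mathcal Z$ is a field. If $T(\mathcal G)[1/p]$ has dimension $m$ over $\mathcal Z$, the isocrystal of $\mathcal G_k$ is free of rank $m$ over $\mathcal Z\otimes W(k)$. Its $\mathcal Z$-linear endomorphisms therefore have dimension at most $m^2$ over $\mathcal Z$, which is the dimension of $\mathrm{End}^0(\mathcal G)$. $\square$

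**2.3. A perfectoid field with residue field $k$.** Let $k((t^{\mathbb Q}))$ be the field of series $\sum a_it^i$ with well-ordered support in $\mathbb Q$, valued by $v(t)=1$. Let $E$ be the closure of its subfield of elements algebraic over $\mathbb F_p((t))$. Then $E$ is complete and perfect, with value group $\mathbb Q$ and residue field $k$. By Krasner's lemma it is algebraically closed in $k((t^{\mathbb Q}))$. All finite extensions of the latter field are unramified (cf. [Po]). Hence
$$\mathrm{Gal}(\bar E/E)=\mathrm{Gal}(\bar k/k).\tag{1}$$

Let $O$ be the valuation ring of $E$ and let $\mathfrak m$ be its maximal ideal. Let $\mathbf A=W(O)$, let $\varphi$ denote Frobenius, and put
$$\varpi=t^{p-1},\qquad \xi=[\varpi]-p.$$
Then $\mathbf A/\varphi^{-1}(\xi)$ is the ring of integers $O_\Omega$ of a perfectoid field $\Omega$ with tilt $E$. The completed perfection of $\mathbb F_p((\varpi))$ corresponds to the completion of $\mathbb Q_p(p^{1/p^\infty})$. So, by the tilting equivalence [Sc], $\Omega$ is the completion of a subfield $K_\infty$ of $\overline{\mathbb Q}_p$ whose absolute Galois group is (1).

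If $k=\overline{\mathbb F}_p$, then $\Omega=\mathbb C_p$. If $k$ is finite, then from now on $K$ denotes a finite extension of $W(k)[1/p]$ *inside $K_\infty$*. We can enlarge $K$ without changing its residue field.

**2.4. Split groups.** We use the following two results.

**(a)** ([SW2, Thm. 17.5.2].) Over each of $O_\Omega$, $O_{\mathbb C_p}$, and $k$, $p$-divisible groups are covariantly equivalent to finite free modules $\mathfrak M$ over $\mathbf A$, $A_{\inf}=W(O_{\mathbb C_p^\flat})$, and $W(k)$ (respectively), endowed with a semilinear bijection $\varphi:\mathfrak M[1/\varphi^{-1}(\xi)]\to\mathfrak M[1/\xi]$ such that $\mathfrak M\subseteq\varphi\mathfrak M\subseteq\xi^{-1}\mathfrak M$. The equivalences commute with base change. Over $k$ this is covariant Dieudonné theory, with operators $p\varphi$ and $\varphi^{-1}$; for finite $k$ we have $\pi=\varphi^{-r}$.

**(b)** ([SW1, Thm. B], [SW2, Thm. 14.4.1].) Fix a generator $\epsilon$ of $\mathbb Z_p(1)$. Over $O_{\mathbb C_p}$, $p$-divisible groups are also equivalent to pairs $(T,\mathcal W)$ formed by a finite free $\mathbb Z_p$-module and a subspace $\mathcal W\subseteq T\otimes\mathbb C_p$. Here $T$ is the Tate module and $\mathcal W$ is the Lie algebra, embedded by the Hodge–Tate sequence. With $\mu=[\epsilon]-1$ one has, compatibly with $\varphi$,
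$$T\otimes A_{\inf}\subseteq\mathfrak M\subseteq\mu^{-1}T\otimes A_{\inf}.$$
Moreover $\mu\mathfrak M\otimes B_{\rm dR}^+$ is the inverse image of $\mathcal W$ under $\theta:T\otimes B^+_{\rm dR}\to T\otimes\mathbb C_p$.

We call a $p$-divisible group $G$ over $O_\Omega$ *split* if the Galois action on $T=T(G)$ is trivial. By (a) and (b), a split group with Tate module $T$ is the same as an $\mathbf A$-submodule
$$\mathfrak M\subseteq T\otimes W(E)$$
that is generated by a $W(E)$-basis and is stable under $\varphi^{-1}$ and $\xi\varphi$. Its subspace $\mathcal W$ is defined over $\Omega$. The module $\mathfrak M$ is the intersection of $T\otimes W(E)$ with $\mathfrak M\otimes A_{\inf}$. So morphisms of split groups are the same as morphisms of the pairs $(T,\mathcal W)$. Every lattice in $T[1/p]$ defines a split group isogenous to $G$. We put
$$V(G)=T/pT,\qquad L(G)=\mathfrak M/p\mathfrak M\subseteq V(G)\otimes E,\qquad M(G)=\mathfrak M\otimes_{\mathbf A}W(k).$$
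Thus $M(G)$ is the Dieudonné module of $G_k$, and $L(G)/\mathfrak mL(G)=M(G)/pM(G)$.

**2.4.1. Definitions.** Let $V$ be a finite dimensional $\mathbb F_p$-space and let $L$ be an $O$-lattice of $V\otimes E$. Put $\bar L=L/\mathfrak mL$.

**(a)** $L$ is *admissible* if it is stable under $\varphi^{-1}$ and $\varpi\varphi$. Each $L(G)$ is admissible.

**(b)** $L$ is *strict* if $t^{-\kappa}(V\otimes O)\subseteq L\subseteq t^{\kappa-1}(V\otimes O)$ for some $\kappa>0$.

**(c)** A lattice $L'$ is *$\gamma$-close* to $L$ if $t^\gamma L\subseteq L'\subseteq t^{-\gamma}L$.

**2.5. Lemma.** *Let $G$ be split and let $\Gamma\subseteq V(G)$ be a subspace. Let $G'$ be the quotient of $G$ by the closure of $\Gamma$ in $G[p]$. Let $J$ be the image of $L(G)\cap(\Gamma\otimes E)$ in $M(G)/pM(G)$. Then $pM(G')$ is the inverse image of $J$ in $M(G)$.*

*Proof:* The intersection is a direct summand of $L(G)$, stable under $\varphi^{-1}$ and $\varpi\varphi$. Its inverse image in $\mathfrak M$ is therefore stable under $\varphi^{-1}$ and $\xi\varphi$. It has a basis $e_1,\dots,e_s,pe_{s+1},\dots,pe_h$, where the $e_i$ form a basis of $\mathfrak M$. It defines the split group whose Tate module is the inverse image $pT(G')$ of $\Gamma$. Now tensor this basis with $W(k)$. $\square$

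**2.6. Standard groups.** Let $F/\mathbb Q_p$ be finite and let $\Phi\subseteq\mathrm{Hom}(F,\overline{\mathbb Q}_p)$ be stable under $\mathrm{Gal}(\overline{\mathbb Q}_p/K_\infty)$. Over the integers of the reflex field of $\Phi$, which lies in $K_\infty$, there exists a $p$-divisible group of height $[F:\mathbb Q_p]$ on which $O_F$ acts with Lie type $\Phi$ (see [CCO, Sect. 3.7]). Galois acts on its Tate module through $O_F^\times$. By (1), it becomes split after an unramified twist over some $O_K$; no twist is needed if $k=\overline{\mathbb F}_p$. Call the result $G(F,\Phi)$. Its subspace $\mathcal W\subseteq F\otimes\mathbb C_p$ is the sum of the lines indexed by $\Phi$.

By 2.4, every split group of height $[F:\mathbb Q_p]$ with an action of $O_F$ is isogenous to some $G(F,\Phi)$. A *standard group* is a local-local split group that is isogenous to a product of groups $G(F,\Phi)$.

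## 3. Approximation of lattices by standard groups

This section proves the following theorem. Lemma 3.2 is a continuity statement. Lemmas 3.3 and 3.4 cover a lattice by split groups. In 3.5 we pass from split groups to standard ones.

**3.1. Theorem.** *Let $L\subseteq V\otimes E$ be strict and admissible, and let $\gamma>0$. There exist a standard group $\mathcal Y$ and a linear map $f:V(\mathcal Y)\to V$ such that $f(L(\mathcal Y))$ is $\gamma$-close to $L$. If $k=\overline{\mathbb F}_p$, one can take $\mathcal Y$ isoclinic of any prescribed slope $\lambda\in(0,1)\cap\mathbb Q$.*

**3.2. Lemma.** *Fix $T$. Let $L(\mathcal W)\subseteq(T/pT)\otimes\mathbb C_p^\flat$ be the lattice $\mathfrak M/p\mathfrak M$ attached to $(T,\mathcal W)$. If $\mathcal W_i\to\mathcal W$ in the Grassmannian and $\gamma>0$, then $L(\mathcal W_i)$ is $\gamma$-close to $L(\mathcal W)$ for large $i$.*

*Proof:* For $j\ge0$, the modules $\varphi^j\mathfrak M$ and $\mathfrak M$ generate the same $B_{\rm dR}^+$-lattice. By 2.4 (b), an element $x\in T\otimes A_{\inf}$ therefore satisfies $\theta\varphi^j(x)\in\mathcal W$ if and only if $\theta\varphi^j$ kills its coordinates in a basis of $\mathfrak M$. Since $\bigcap_{j\ge0}\mathrm{Ker}(\theta\varphi^j)=(\mu)$ (see [Fo, 5.1.3]), we get
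$$\mu\mathfrak M=\{x\in T\otimes A_{\inf}\mid\theta\varphi^j(x)\in\mathcal W\text{ for all }j\ge0\}.$$
Let $\mathfrak N_n$ be defined by the conditions with $j<n$ only. Then
$$\varphi^{-n}(\mu)\,\mathfrak N_n\subseteq\mu\mathfrak M\subseteq\mathfrak N_n.\tag{2}$$

Let $h$ be the rank of $T$, let $d=\dim\mathcal W$, and let $\xi_0$ generate $\mathrm{Ker}(\theta)$. We construct matrices $Y_n$ with $\mathfrak N_n=Y_nA_{\inf}^h$, starting from $Y_0=1$. Inductively, $\det Y_n$ is a unit times a product of elements $\varphi^{-j}(\xi_0)$ with $j<n$. So $\theta\varphi^n(Y_n)$ is invertible over $\mathbb C_p$. Choose $g\in\mathrm{GL}_h(O_{\mathbb C_p})$ whose first $d$ columns span $\theta\varphi^n(Y_n)^{-1}\mathcal W$. Lift it along $\theta\varphi^n$ to $\tilde g\in\mathrm{GL}_h(A_{\inf})$, and put
$$Y_{n+1}=Y_n\,\tilde g\,\mathrm{diag}\big(1_d,\ \varphi^{-n}(\xi_0)1_{h-d}\big).$$

By induction on $n$, the choices for $\mathcal W_i$ can be made to converge $p$-adically to those for $\mathcal W$. So for fixed $n$ and large $i$, the two matrices $Y_n$ agree modulo $p$. The valuation of $\varphi^{-n}(\mu)$ modulo $p$ tends to $0$, and the lemma follows from (2). $\square$

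For $y\in E^\times$ put $\ell(y)=-v(y)$.

**3.3. Lemma.** *Let $U_0\subset E$ be a finite $\mathbb F_p$-subspace with $0<\ell<1$ on $U_0\setminus\{0\}$. There exist a finite subspace $U\supseteq U_0$ of $E$, of dimension $h=a+b$ with $a,b>0$, and a lattice $P\subseteq U^\vee\otimes E$ such that:*

**(i)** *$P$ is the smallest admissible lattice that contains the tautological vector $x\in U^\vee\otimes E$;*

**(ii)** *$P$ has a basis matrix $\bar Y$ with $\varphi(\bar Y)\in\bar Y\,\mathrm{GL}_h(O)\,\mathrm{diag}(1_a,\varpi^{-1}1_b)$;*

**(iii)** *no non-zero $f\in\mathrm{End}(U^\vee)$ maps $P$ into $\mathfrak mP$.*

Property (iii) is a weak form of stability in the sense of Fargues [Fa].

*Proof:* Choose $\delta>0$ with $\delta\le\ell\le1-\delta$ on $U_0\setminus\{0\}$. Let $s=\dim U_0$. Choose $b$ with $p^{-b}<\delta/2$ and put $\ell^*=1-p^{-b}$. Next choose $\eta\in(0,p^{-b})$, small in terms of $b$ and $\delta$. Finally take $a$ large.

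Let $\ell_{1-a}\le\dots\le\ell_{s-a}$ be the jumps, with multiplicities, of the filtration of $U_0$ by $\ell$. Choose rational numbers $\ell_{s-a+1}<\dots<\ell_b$ within $\eta$ of $\ell^*$ such that
$$\sum_{j=1-a}^{b}(p^j-p^{j-1})\ell_j=p^b-1.\tag{3}$$
This is possible for large $a$: giving all the new numbers the value $\ell^*$ produces an error of at most $p^{s-a}$. Let $U_1$ be spanned by the $t^{-\ell_j}$ with $j>s-a$, and let $U=U_0\oplus U_1$. The jumps of $U$ are the $\ell_j$, and $\delta\le\ell\le\ell^*+\eta<1$ on $U\setminus\{0\}$.

The polynomial $Z\prod_{0\ne y\in U}(1-Z/y)$ is additive. Its $p^a$-th root gives a relation $\sum_{j=-a}^b\beta_j\varphi^j(x)=0$ with $\beta_{-a}=1$ and
$$v(\beta_j)\ge\sum_{i\le j}(p^i-p^{i-1})\ell_i,$$
with equality for $j=b$. By (3) and $0<\ell_i<1$, the right side is at least $\max(0,p^j-1)$.

Put $x_j=\varphi^j(x)$ for $j\le0$, and $x_j=(\varpi\varphi)^j(x)=t^{p^j-1}\varphi^j(x)$ for $j\ge0$. We have found an $O$-linear relation among $x_{-a},\dots,x_b$ whose first and last coefficients are units. Let $P$ be their span. By Moore's determinant, $x_{-a},\dots,x_{b-1}$ are independent. So they form a basis of $P$, and so do $x_{1-a},\dots,x_b$. This gives (i) and (ii).

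Suppose that (iii) fails for $f$. The powers of $f$ tend to $0$ in a finite set, so $f$ is nilpotent. Replacing it by a power, we can assume $f\neq0$ and $f^2=0$. As $f(x)\in P$, the transpose of $f$ has the form
$$Q:U\to U,\qquad Q(y)=\sum_{j=-a}^{b-1}e_jy^{p^j},\qquad e_j\in O.$$
On $U$, the terms with $j<-b$ have valuation greater than $-\delta/2$. The space $U_1\cap\mathrm{Ker}(Q)$ has dimension at least $h/2-s\ge2b$. Choose independent elements $z_1,\dots,z_{2b}$ in it. Put $z_i'=t^{\ell^*}z_i$ and $e_j'=t^{-p^j\ell^*}e_j$. Then
$$v\Big(\sum_{j=-b}^{b-1}e'_j\,(z_i')^{p^j}\Big)>-\delta/2\qquad(1\le i\le2b).$$

Every non-zero $\mathbb F_p$-combination of the $z_i'$ has valuation in $[-\eta,\eta]$. By Moore's product formula and Cramer's rule, the inverse of the matrix $((z'_i)^{p^j})$ has entries of valuation at least $-c\eta$, where $c$ depends only on $p$ and $b$. So for $y\in U$ and $-b\le j<b$ we get
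$$v(e_jy^{p^j})\ge-\delta/2-c\eta-p^b\eta>-\delta,$$
as $\eta$ is small. Hence $v(Q(y))>-\delta$. Since $Q(y)\in U$, this forces $Q(y)=0$. Thus $f=0$, a contradiction. $\square$

**3.4. Lemma.** *A lattice $P$ that satisfies 3.3 (ii) and (iii) equals $L(G)$ for a split group $G$.*

*Proof:* We first check that
$$M_h(E)=(\varphi-1)M_h(E)+\mathrm{End}_O(P).\tag{4}$$
By (1) we have $E/(\varphi-1)E=k/(\varphi-1)k$. So (4) is clear if $k=\overline{\mathbb F}_p$. Otherwise $(\varphi-1)E$ is the kernel of a linear form $\rho:E\to\mathbb F_p$ that is non-zero on $O$. If (4) fails, some non-zero $f\in M_h(\mathbb F_p)$ satisfies $\rho(\mathrm{tr}(f\,\mathrm{End}_O(P)))=0$. The $O$-module $\mathrm{tr}(f\,\mathrm{End}_O(P))$ then does not contain $O$, so it lies in $\mathfrak m$. Hence $f\in\mathfrak m\,\mathrm{End}_O(P)$, contrary to (iii).

Let $\Delta=\mathrm{diag}(1_a,\xi^{-1}1_b)\in\mathrm{GL}_h(W(E))$. Suppose that a lift $Y\in\mathrm{GL}_h(W(E))$ of $\bar Y$ satisfies
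$$\varphi(Y)=(1+p^nD)\,Yg\Delta,\qquad g\in\mathrm{GL}_h(\mathbf A),\quad D\in M_h(W(E)).$$
For $n=1$ such $Y$ and $g$ exist by (ii). By (4) we can choose $Z\in M_h(W(E))$ and $H\in M_h(\mathbf A)$ with $D+\varphi(Z)-Z\equiv YHY^{-1}$ modulo $p$. Then $(1+p^nZ)Y$ and $(1+p^nH)g$ satisfy the same condition for $n+1$. In the limit $\varphi(Y)=Yg\Delta$, and $\mathfrak M=Y\mathbf A^h$ defines $G$. $\square$

**3.5. Proof of Theorem 3.1.** We can assume $V\ne0$.

*Step 1: an exact cover by a split group.* The lattice $L$ is generated by finitely many vectors, each of which lies in some $V\otimes U_0$ with $U_0$ as in 3.3. Indeed, take the $\mathbb F_p$-span of the coordinates of a vector of $L$, and let $U_0$ be a complement to its intersection with $O$. This writes the vector as one of the required kind plus an element of $V\otimes O$. By strictness, $V\otimes O$ lies in the span of the vectors of $t^{-\kappa}V\subseteq L$, which are also of the required kind.

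Such a generator defines a map $U^\vee\to V$ that sends $x$ to it. By 3.3 (i), this map sends $P$ into $L$. Apply 3.4 and take the product over all generators. We get a split group $G$, with pair $(T,\mathcal W)$, and a map $f_0:T/pT\to V$ such that $f_0(L(G))=L$. Note that $d=\dim\mathcal W>0$ and that $T$ has rank at least $2$.

*Step 2: an algebraic subspace.* The field $K_\infty$ is dense in $\Omega$ and has infinite degree over $\mathbb Q_p$. So we can approximate $\mathcal W$ by a subspace $\mathcal W'$ with a basis $w_1,\dots,w_d\in T\otimes F$, where $F\subset K_\infty$ is finite over $\mathbb Q_p$ and the coordinates of $w_1$ are independent over $\mathbb Q_p$. By 3.2 we can assume that $L(\mathcal W')$ is $\gamma/2$-close to $L(\mathcal W)$.

Let $\iota$ be the inclusion of $F$ in $\overline{\mathbb Q}_p$. The Lubin–Tate group $G(F,\{\iota\})$ is standard. The map
$$F^d\to T[1/p],\qquad(a_i)\mapsto\sum_i\mathrm{Tr}_{F/\mathbb Q_p}(a_iw_i),$$
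is surjective. After tensoring with $\mathbb C_p$, it sends the idempotent of $\iota$ in the $i$-th factor to $w_i$. Thus $(T[1/p],\mathcal W')$ is a quotient, with the induced subspace, of the rational pair of $G(F,\{\iota\})^d$.

*Step 3: prescribing the slope.* Suppose that $k=\overline{\mathbb F}_p$ and that $\lambda$ is given. Let $e=[F:\mathbb Q_p]$. Take $n$ large with $\lambda n\in\mathbb Z$, and an extension $F'=F(z)$ of degree $n$. Choose $\Phi'$ with $n_\sigma$ elements above each embedding $\sigma$ of $F$, where $n_\iota=\lambda n+e-1$ and $n_\sigma=\lambda n-1$ for $\sigma\ne\iota$. Then $G(F',\Phi')$ has slope $\lambda$.

Identify the $\sigma$-component of $F'\otimes\mathbb C_p$ with the polynomials in $z$ of degree less than $n$. The subspace attached to $\Phi'$ consists of the multiples of one polynomial of degree $n-n_\sigma$. Filter $F'$ by the degree in $z$. The graded piece of degree $n-n_\iota$, with its induced subspace, is then the rational pair of $G(F,\{\iota\})$.

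*Step 4: degeneration.* In all cases we now have a standard group, of the required slope, whose rational pair $(H,\mathcal W_H)$ has $(T[1/p],\mathcal W')$ as a subquotient. Split the corresponding filtration as $H=H_1\oplus T[1/p]\oplus H_3$, where $H_1$ is its first step. Choose lattices $T_1\subset H_1$ and $T_3\subset H_3$. Let $g_N$ act on the three summands by $p^N,1,p^{-N}$. Then $g_N\mathcal W_H$ tends to the associated graded subspace $\mathcal W_1\oplus\mathcal W'\oplus\mathcal W_3$.

Let $\mathcal Y$ be the standard group defined by the lattice $g_N^{-1}(T_1\oplus T\oplus T_3)$. Its pair is isomorphic to $(T_1\oplus T\oplus T_3,g_N\mathcal W_H)$. By 3.2, for large $N$ its lattice is $\gamma/2$-close to $L(\mathcal W_1)\oplus L(\mathcal W')\oplus L(\mathcal W_3)$. Let $f$ be the projection to $T/pT$ followed by $f_0$. Closeness can be tested over $\mathbb C_p^\flat$, so $f(L(\mathcal Y))$ is $\gamma$-close to $L$. $\square$

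## 4. The basic results

We now state the two results on $p$-divisible groups from which the main theorems follow. A *Dieudonné lattice* is a $W(k)$-lattice stable under $p\varphi$ and $\varphi^{-1}$. We identify the isocrystals of groups defined by different lattices in one rational Tate module.

**4.1. Basic Theorem.** *Let $\mathcal X$ be a local-local split group with an action of an order $S$. Let $M'$ be an $S$-stable Dieudonné lattice in $M(\mathcal X)[1/p]$.*

**(a)** *There exist a standard group $\mathcal Y_0$ and an $S$-stable lattice in $T(\mathcal X\times\mathcal Y)[1/p]$, where $\mathcal Y=S\otimes\mathcal Y_0$, whose associated group $\mathcal G$ satisfies*
$$M(\mathcal G)=M'\oplus M''\qquad\text{for some }M''\subset M(\mathcal Y)[1/p].$$

**(b)** *If $S=\mathbb Z_p$, one can arrange that $M''=M(\mathcal Y')$, where $\mathcal Y'$ is defined by a lattice in $T(\mathcal Y)[1/p]$. If moreover $k=\overline{\mathbb F}_p$, one can take $\mathcal Y$ isoclinic of any prescribed slope in $(0,1)$.*

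**4.2. Basic Theorem.** *Let $k$ be finite. Let $X$ be a $p$-divisible group over $k$ with semisimple Frobenius and with an action of an order $S_0$. There exists a local-local $p$-divisible group $Z$ over $k$, with an action of $S_0$, such that $X\times Z$ has an $S_0$-linear CM lift over some $O_K$.*

Together with Lemma 2.2 this gives a complete classification. It is the counterpart for $\mathfrak O_3$ of the classification in [Va, Cor. 4.3], which uses $\mathfrak O_1$ and $\mathfrak O_2$.

**4.3. Corollary.** *A $p$-divisible group over a finite field is a direct factor of one that has a CM lift if and only if its Frobenius is semisimple.*

## 5. Proof of Basic Theorem 4.1

Lemma 5.1 produces a linear map that expands some prescribed directions and contracts all the others. In 5.2 we divide by its graph. Part (b) is proved in 5.3.

**5.1. Lemma.** *Let $S$ act on $V$. Let $L\subseteq V\otimes E$ be an $S$-stable admissible lattice such that $\varphi^{-1}$ and $\varpi\varphi$ are nilpotent on $\bar L$. Let $N$ be a direct summand of $L$ whose image $\bar N\subseteq\bar L$ is $S$-stable and is killed by both operators. Then there exist $\mathcal Y=S\otimes\mathcal Y_0$, with $\mathcal Y_0$ as in Theorem 3.1, and an $S$-linear map $f:V(\mathcal Y)\to V$ such that*
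$$N\subseteq f(\mathfrak mL(\mathcal Y)),\qquad f(L(\mathcal Y))\subseteq EN+\mathfrak mL.\tag{5}$$

*Proof:* Choose $n\ge1$ such that the $n$-th powers of both operators kill $\bar L$. We first check that $L$ is strict. If $x\in V$ and $t^cx\in L$, then $t^{c/p^j}x\in L$ for all $j\geq0$, so $x\in L$. Thus $V=\varphi^{-n}V\subseteq\mathfrak mL$. If a non-zero element of $V^\vee$ maps $L$ onto $t^{-c}O$, then $(\varpi\varphi)^nL\subseteq\mathfrak mL$ gives $p^n-1-p^nc>-c$, that is, $c<1$. As $V$ is finite, $L$ is strict.

Choose $\alpha>0$ such that
$$\varphi^{-n}L+\varphi^{-1}N+\varpi\varphi N\subseteq t^\alpha L,\qquad SN\subseteq N+t^\alpha L.$$
For $0<\varepsilon\le\alpha/(p+1)$ put
$$L'=t^{-\varepsilon}N+\sum_{j=0}^{n-1}\varphi^{-j}(t^\varepsilon L).$$
The sum over $j$ is stable under $S$ and $\varpi\varphi$. It is stable under $\varphi^{-1}$ because $\varphi^{-n}(t^\varepsilon L)\subseteq t^\alpha L$. Both operators map $t^{-\varepsilon}N$ into $t^{\alpha-p\varepsilon}L\subseteq t^\varepsilon L$, and $S$ maps it into $t^{-\varepsilon}N+t^\varepsilon L$. So $L'$ is admissible and $S$-stable. It is $\varepsilon$-close to $L$, hence strict for small $\varepsilon$. We also have
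$$t^{-\varepsilon}N\subseteq L'\subseteq EN+t^{\varepsilon/p^n}L.$$

Apply Theorem 3.1 to $L'$ with $\gamma<\varepsilon/p^n$. Extend the resulting map $V(\mathcal Y_0)\to V$ to an $S$-linear map $f$ on $S\otimes V(\mathcal Y_0)$. As $L'$ is $S$-stable, $f(L(\mathcal Y))$ is still $\gamma$-close to $L'$. This gives (5). $\square$

**5.2. Proof of 4.1 (a).** Put $M=M(\mathcal X)$ and $L=L(\mathcal X)$. After scaling $T(\mathcal X)$ we can assume $M\subseteq M'$. We use induction on the length of $M'/M$.

If $M'\neq M$, the commuting nilpotent operators $p\varphi$ and $\varphi^{-1}$ have a non-zero common kernel on $M'/M$. This kernel is killed by $p$. Let $M_1/M$ be any non-zero $S$-stable $k$-subspace of it. Let $N$ be a direct summand of $L$ that lifts $pM_1/pM\subseteq\bar L$. Take $\mathcal Y$ and $f$ from Lemma 5.1.

Let $\mathcal G_1$ be the quotient of $\mathcal X\times\mathcal Y$ by the closure of the graph
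$$\Gamma=\{(f(y),y)\}\subseteq V(\mathcal X)\oplus V(\mathcal Y).$$
This graph is $S$-stable. The subspace $J$ of Lemma 2.5 consists of the reductions of the pairs $(f(y),y)$ with $y\in L(\mathcal Y)$ and $f(y)\in L$. The second inclusion of (5) shows that their first components lie in $\bar N$. The first inclusion shows that $J$ contains $\bar N\oplus0$. Therefore
$$J=\bar N\oplus J',\qquad J'=\{\bar y\mid y\in L(\mathcal Y),\ f(y)\in\mathfrak mL\}.\tag{6}$$
By Lemma 2.5 we have $M(\mathcal G_1)=M_1\oplus M_1''$, where $pM_1''$ is the inverse image of $J'$ in $M(\mathcal Y)$. Now apply the induction hypothesis to $\mathcal G_1$ and $M'\oplus M''_1$. $\square$

**5.3. Proof of 4.1 (b).** The assertion on slopes comes from Theorem 3.1. It remains to arrange, at each step of 5.2, that $M_1''$ is the Dieudonné module of a quotient of $\mathcal Y$.

As $S=\mathbb Z_p$, we can take $N=Ow$ of rank one. The lattice $t^{-1/2}O\subset E$ is admissible, and both operators kill its reduction. Apply Lemma 5.1 to
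$$L^+=L\oplus t^{-1/2}O,\qquad N^+=O\cdot(w,t^{-1/2}).$$
We get $\mathcal Y$ and a map $(f,\psi):V(\mathcal Y)\to V(\mathcal X)\oplus\mathbb F_p$. The component $f$ satisfies (5), and we use it in 5.2.

For $y\in L(\mathcal Y)$, the vector $(f(y),\psi(y))$ is congruent modulo $\mathfrak mL^+$ to $c\,(w,t^{-1/2})$ for some $c\in E$. So the conditions $f(y)\in\mathfrak mL$ and $\psi(y)\in t^{-1/2}\mathfrak m$ are both equivalent to $c\in\mathfrak m$. Also $t^{-1/2}\in\psi(\mathfrak mL(\mathcal Y))$. Hence any such $y$ can be moved into the kernel of $\psi$ without changing $\bar y$.

Thus the space $J'$ of (6) is the reduction of $L(\mathcal Y)\cap(\mathrm{Ker}(\psi)\otimes E)$. By Lemma 2.5, $M''_1$ is the Dieudonné module of the quotient of $\mathcal Y$ by the closure of $\mathrm{Ker}(\psi)$. $\square$

## 6. Proof of Basic Theorem 4.2

In this section $k$ is finite. Lemma 6.1 constructs standard groups with prescribed Frobenius eigenvalues. In 6.2 we twist a power of $X$ so that it has such eigenvalues. In 6.3 we apply Theorem 4.1 and undo the twist.

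**6.1. Lemma.** *Let $\omega\in\overline{\mathbb Q}_p$ satisfy $|q|<|\omega|<1$, and assume that a positive power of $\omega$ lies in $p^{\mathbb Z}$. Then $\omega$ is an eigenvalue of Frobenius on the special fibre of a standard group.*

*Proof:* Write $\omega=\beta^r$. Choose an even $e$ such that $\beta^e=p^j$ for an integer $j$; thus $0<j<e$. Let $z^e=p$ and let $F=\mathbb Q_p(z,\mu_e)$. Then $\beta/(-z)^j\in\mu_e$.

The sums of the $j$-element subsets of $\{0,\dots,e-1\}$ fill an interval of $j(e-j)+1\ge e$ integers. So there exists $I\subset\mu_e$ with $\prod_{\zeta\in I}(-\zeta z)=\beta$. Put $s=[t^{(p-1)/e}]$. In $O_F\otimes\mathbf A$, the element
$$\xi_I=\prod_{\zeta\in I}(s-\zeta z)$$
divides $s^e-z^e=\xi$.

We claim that $\xi_I=\varphi(y)/y$ for a unit $y$ of $O_F\otimes W(E)$. Let $\mathfrak a\subset E$ consist of the series with only negative exponents. For $x\in\mathfrak a$, the sum $\sum_{i\ge1}\varphi^{-i}(x)$ is a well defined series: below any fixed negative exponent only finitely many of its terms contribute. It solves $\varphi(x')-x'=x$. It is therefore algebraic over $E$, and so it lies in $\mathfrak a$. Thus $\varphi-1$ is surjective on $\mathfrak a$.

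Let $W(\mathfrak a)$ consist of the Witt vectors with components in $\mathfrak a$, and let $\mathfrak m_F$ be the maximal ideal of $O_F$. The group $1+\mathfrak m_F\otimes W(\mathfrak a)$ is complete for a filtration with quotients $(O_F/\mathfrak m_F)\otimes\mathfrak a$. So $y\mapsto\varphi(y)/y$ is surjective on it. It contains each $1-\zeta zs^{-1}$, and $s=\varphi([t^{1/e}])/[t^{1/e}]$. The claim follows.

The module $\mathfrak M=y^{-1}(O_F\otimes\mathbf A)$ satisfies $\varphi\mathfrak M=\xi_I^{-1}\mathfrak M$. It defines a split group of height $[F:\mathbb Q_p]$ with an action of $O_F$. The image of $\xi_I$ in $O_F\otimes W(k)$ is $\beta$. Hence $\pi=\varphi^{-r}=\beta^r=\omega$. The group is standard by 2.6. $\square$

**6.2. A twist of a power of $X$.** The étale and multiplicative factors of $X$ lift to $W(k)$ with all their endomorphisms. These lifts are CM because $\pi$ is semisimple. So we can assume that $X$ is local-local.

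For sufficiently divisible $n$ we can write $\pi^n=cu_0$ in the étale algebra $\mathbb Q_p[\pi]$, where each component of $c$ is a power of $p$ and $u_0$ is a unit of the maximal order. After replacing $n$ by a multiple, we have $u_0\in\mathbb Z_p[\pi]^\times$. Define $u\in\mathrm{Aut}(X^n)$ by
$$u(x_1,\dots,x_n)=(u_0x_n,x_1,\dots,x_{n-1}).$$
Then $u^n=u_0$, so $u$ is semisimple, and $u$ commutes with $S_0$. Hence $S=S_0\otimes\mathbb Z_p[u]$ is an order in which $u$ is a central unit.

Let $X'$ be the twist of $X^n$ by $u^{-1}$. The order $S$ acts on $X'$, and the Frobenius $\pi'=\pi u^{-1}$ of $X'$ satisfies $\pi'^n=c$.

**6.3. End of the proof of 4.2.** By 6.1 and 2.1, $X'$ is an isogeny factor of the special fibre of a standard group $\mathcal K$. The algebra $S[1/p]$ is separable, so $S\otimes X'\to X'$ has an $S$-linear section up to isogeny. Thus $M(S\otimes\mathcal K)[1/p]$ contains an $S$-stable Dieudonné lattice $M'$ that has the Dieudonné module of $X'$ as an $S$-linear direct summand.

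Apply 4.1 (a) to $S\otimes\mathcal K$ and $M'$. We get a split group $\mathcal G$ with an $S$-linear isomorphism $\mathcal G_k\simeq X'\times Z'$. It is defined by an $S$-stable lattice in $T(S\otimes\mathcal G_0)[1/p]$, where $\mathcal G_0$ is a product of groups $G(F_i,\Phi_i)$ over some $O_K$. The stabilizer of this lattice is open and contains $\mathrm{Gal}(\overline{\mathbb Q}_p/K_\infty)$. After enlarging $K$, the group $\mathcal G$ and its $S$-action are therefore defined over $O_K$.

Let $S_c$ be the centre of $S[1/p]$. The algebra $\mathrm{End}_{S_c}(S[1/p])\otimes\prod_iF_i$ acts on $\mathcal G$ up to isogeny and commutes with $u$. It contains an étale algebra whose dimension is the height of $\mathcal G$. So $\mathcal G^u$ is CM. Its special fibre is $S_0$-linearly isomorphic to $X^n\times Z'^u$. Take $Z=X^{n-1}\times Z'^u$. $\square$

## 7. Applications to abelian varieties over finite fields

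In this section $k$ is finite. Lemmas 7.1 and 7.2 turn the auxiliary $p$-divisible group into an abelian variety. Subsection 7.3 supplies a polarization and global complex multiplication.

**7.1. Lemma.** *Let $F/\mathbb Q_p$ be finite. The Weil $q$-numbers in $F$ are dense in $\{x\in F\mid|q|<|x|<1\}$.*

*Proof:* It suffices to approximate an $x$ with $x^2\ne q$. Let $m\in\mathbb Z_p[Y]$ be the minimal polynomial of $s=x+q/x$; note that $|s|<1$. Define monic polynomials $D_n\in\mathbb Z[Y]$ by $D_n(z+q/z)=z^n+(q/z)^n$. Fix a large $N$. Choose $R_n\in\mathbb Z[Y]$, of degree at most $\deg m$ and with coefficients in $[0,p^N)$, such that
$$P_n:=D_n+R_n\equiv m\quad\text{modulo }(p^N,\,Ym).$$

On $[-2\sqrt q,2\sqrt q]$, the polynomial $D_n$ takes the values $\pm2q^{n/2}$ alternately at $n+1$ points, while $R_n$ is bounded independently of $n$. So for large $n$ all roots of $P_n$ lie in this interval.

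Modulo $p^N$ we have $P_n=m\cdot(1+YQ)$ with $Q\in\mathbb Z_p[Y]$. By Hensel's lemma $P_n$ has a root $s'\in F$, and $s'\to s$ as $N\to\infty$. The root of $Z^2-s'Z+q$ near $x$ lies in $F$ and is a Weil $q$-number. $\square$

Let $(A,\lambda_A)$ be principally polarized. Let $R=\mathrm{End}(A)$, with Rosati involution $*$. A polarization $\lambda$ of an abelian variety with an $R$-action is *compatible* if $\lambda\circ a=(a^*)^\vee\circ\lambda$ for all $a\in R$. On duals we let $a$ act by $(a^*)^\vee$.

**7.2. Lemma.** *There exist $m\ge1$ and an abelian variety $B_1$ over $k$, with an $R$-action and a compatible polarization, such that $(A^m\times B_1)[p^\infty]$ has an $R$-linear CM lift over some $O_K$.*

*Proof:* Theorem 4.2 gives an $R$-linear CM lift $\mathcal G$ of $A[p^\infty]\times Z$, with $Z$ local-local. By Lemma 2.2, the étale algebra $\mathbb Q_p[\pi]$ is central in $\mathrm{End}^0(\mathcal G)$.

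By Lemma 7.1 there exists $u\in\mathbb Q_p[\pi]$, arbitrarily close to $1$, such that all components of $\pi u$ are Weil $q$-numbers. We take $u=1$ in each component where $\pi$ is already a Weil $q$-number. For $u$ close to $1$ we have $u\in\mathrm{Aut}(\mathcal G)$. On the special fibre $u$ preserves both factors and is trivial on $A[p^\infty]$. Replacing $\mathcal G$ by $\mathcal G^u$, we can assume that all Frobenius eigenvalues of $Z$ are Weil $q$-numbers.

By Honda–Tate theory, $Z$ is an isogeny factor of $D[p^\infty]$ for an abelian variety $D$ over $k$. As in 6.3, $(R\otimes D)[p^\infty]$ is then $R$-linearly isogenous to a product $Z\times Z_1$.

We claim that some power $Z_1^m$ is $R$-linearly isogenous to a group $Z_2$ that has an $R$-linear CM lift. We can assume that $Z_1$ is simple as a group with $R$-action up to isogeny. Apply Theorem 4.2 to it. In the special fibre of the resulting CM group, the $Z_1$-isotypic part is cut out by an idempotent of the algebra generated by $\pi$ and the centre of $R\otimes\mathbb Q_p$ (see 2.1). By Lemma 2.2, this idempotent lifts and its image is CM. The claim follows.

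Choose $B_1$, $R$-linearly isogenous to $(R\otimes D)^m$, with $B_1[p^\infty]\simeq Z^m\times Z_2$. A polarization of $D$ and the positive form $\mathrm{Tr}(xy^*)$ on $R$ give a compatible polarization of $R\otimes D$, and hence one of $B_1$. $\square$

**7.3. Proof of Theorem 1.2.1.** Assume first that $A$ is principally polarized, and keep the notations of 7.2.

*Step 1: lifting a polarization.* Zarhin's trick descends the eighth power of the polarization of $B_1$ to a principal polarization of $(B_1\times B_1^\vee)^4$. The isogeny it uses is built from this polarization and an integer matrix, so it is $R$-linear. Thus
$$C_0=A^{8m}\times(B_1\times B_1^\vee)^4$$
has a compatible principal polarization. As $A\simeq A^\vee$, Lemma 7.2 and duality show that $C_0[p^\infty]$ has an $R$-linear CM lift.

Let $\Lambda$ be the Euclidean lattice $\mathbb Z^8$ if $p>2$, and the lattice $E_8$ if $p=2$. It is positive definite and unimodular. So $C=C_0\otimes\Lambda\simeq C_0^8$ has a compatible principal polarization $\lambda_C$. We have an $R$-linear decomposition $C=A\times B$. If $p>2$, then $\lambda_C=\lambda_A\times\lambda_B$ with $\lambda_B$ principal.

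In both cases $\Lambda\otimes\mathbb Z_p$ is a sum of four hyperbolic planes. Hence $C[p^\infty]=G\times G^\vee$ with $G=C_0[p^\infty]^4$, and $\lambda_C$ is the standard alternating pairing of these two factors. Let $\mathcal G$ be an $R$-linear CM lift of $G$. Then $\mathcal H=\mathcal G\times\mathcal G^\vee$ lifts $C[p^\infty]$ together with $R$ and $\lambda_C$.

*Step 2: approximating a torus.* Let $U$ be the reductive group over $\mathbb Q$ of elements $g\in\mathrm{End}^0_R(C)$ with $gg^*=1$, and let $\mathfrak u$ be its Lie algebra. Let $\mathcal Z$ be the centre of $\mathrm{End}^0(\mathcal G)$. The elements $(z,-z^\vee)$ with $z\in\mathcal Z$ are commuting semisimple elements of $\mathfrak u\otimes\mathbb Q_p$. So they lie in a Cartan subalgebra $\mathfrak t$.

An endomorphism of $G\times G^\vee$ that commutes with $\mathfrak t$ commutes with $(1,-1)$, and with $\mathcal Z$ on each factor. By Lemma 2.2 it lies in $\mathrm{End}^0(\mathcal H)$.

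Choose a regular $x\in\mathfrak t$. The map $U(\mathbb Q_p)\times\mathfrak t\to\mathfrak u\otimes\mathbb Q_p$ given by $(g,y)\mapsto gyg^{-1}$ is a submersion at $(1,x)$, and $\mathfrak u$ is dense in its target. So there exists $g$, arbitrarily close to $1$, such that $g\mathfrak tg^{-1}$ is the centralizer of a regular element of $\mathfrak u$. Thus $g\mathfrak tg^{-1}=\mathfrak t_0\otimes\mathbb Q_p$ with $\mathfrak t_0\subseteq\mathfrak u$.

For $g$ close to $1$, it is an automorphism of $C[p^\infty]$ that respects $R$ and $\lambda_C$. We change the identification $\mathcal H_k=C[p^\infty]$ by $g$. Let $\mathcal E$ be a maximal étale subalgebra of $\mathrm{End}^0(C)$ that contains $\mathfrak t_0$. It has dimension $2\dim C$, and it now lies in $\mathrm{End}^0(\mathcal H)$.

*Step 3: algebraization.* By Serre–Tate theory, $\mathcal H$ defines a formal lift of $C$ over $O_K$. The polarization $\lambda_C$, the action of $R$, and an order of $\mathcal E$ all lift to it. By Grothendieck's existence theorem it is an abelian scheme $\mathcal C$ with these structures. This proves the theorem for principally polarized $A$.

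For general $A$, apply the result to $A'=(A\times A^\vee)^4$, which has a principal polarization. Let $e\in\mathrm{End}(A')$ be the projector onto one factor $A$. It acts on the lift $\mathcal C'$ of $A'\times B'$. The direct factor $e\mathcal C'$ is a CM lift of $A\times eB'$, and the ring $e\,\mathrm{End}(A')\,e=\mathrm{End}(A)$ acts on it. $\square$

**7.4. Proof of Corollary 1.3.1.** There are finitely many isomorphism classes $A_1,\dots,A_s$ of abelian varieties over $k$ of dimension at most $g$ (see [Za1]). Apply Theorem 1.2.1 (a) to their product, and let $e_i$ be the projector onto $A_i$. Put $\mathcal C(A_i)=e_i\mathcal C$ and $B(A_i)=e_iB$. Since $\mathrm{Hom}(A_i,A_j)=e_j\,\mathrm{End}(\prod_lA_l)\,e_i$, these rules are additive functors. $\square$

## 8. The context of an algebraically closed residue field

In 8.1 and 8.2 we have $k=\overline{\mathbb F}_p$, and we freely enlarge the $p$-adic fields over which CM abelian schemes are defined. Subsection 8.3 shows two limits of the main theorems.

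**8.1. Lemma.** *Let $A_1$ be a simple abelian variety over $k$ that has $\lambda$ among its slopes. Every $G(F,\Phi)$ of slope $\lambda$ is an isogeny factor of the $p$-divisible group of a CM abelian scheme whose special fibre is isogenous to a power of $A_1$.*

*Proof:* Let $\pi_1$ be the Weil $q_1$-number of a model of $A_1$. Enlarging $F$ and inducing $\Phi$ replaces $G(F,\Phi)$ by a power. So we can assume that $F$ contains all conjugates of $\pi_1$ and that $[F:\mathbb Q_p]$ clears the denominators of the slopes of $A_1$.

Choose a totally real field whose tensor product with $\mathbb Q_p$ is $F$. Let $\mathcal E$ be its composite with $\mathbb Q(\pi_1)$ and with an imaginary quadratic field in which $p$ splits. It is a CM field. Every place $w\mid p$ satisfies $\mathcal E_w\simeq F$ and $w\ne\bar w$.

The numbers $\lambda_w=w(\pi_1)/w(q_1)$ satisfy $\lambda_w+\lambda_{\bar w}=1$. So $\mathcal E$ has a CM type with $\lambda_w[F:\mathbb Q_p]$ elements above each $w$. We can choose it to be $\Phi$ at one place where $\lambda_w=\lambda$. An abelian scheme of this type has $G(F,\Phi)$ as an isogeny factor of its $p$-divisible group.

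By the Shimura–Taniyama formula (see [Ta2]), the Weil number of its reduction has the normalized valuations $\lambda_w$. So this number and $\pi_1$ have a common power, and the reduction is isogenous to a power of $A_1$. $\square$

**8.2. Proof of Theorem 1.2.2.** If $A$ is ordinary, take $B=A$ and use canonical lifts. Otherwise let $\lambda\in(0,1)$ be a slope of $A$.

By [Ta2, Thm. 2], $A$ is isogenous to the special fibre of a CM abelian scheme $\mathcal A$. Changing the lattices in its Tate modules, we can assume that
$$\mathcal A[p^\infty]=\mathcal X^{\rm et}\times\mathcal X^{\rm mult}\times\mathcal X,$$
with $\mathcal X$ local-local. We can also assume that the quasi-isogeny $\mathcal A_k\to A$ is an isomorphism on the first two factors and on all Tate modules away from $p$.

Let $M'\subset M(\mathcal X)[1/p]$ be the local-local part of the Dieudonné module of $A$. Theorem 4.1 (b) gives a standard group $\mathcal Y'$ of slope $\lambda$, and a group $\mathcal G$ isogenous to $\mathcal X\times\mathcal Y'$, such that $M(\mathcal G)=M'\oplus M(\mathcal Y')$.

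By Lemma 8.1 there exists a CM abelian scheme $\mathcal B$ with $\mathcal B[p^\infty]=\mathcal Y'\times\mathcal Y''$ whose special fibre $B$ is isogenous to a power of a simple factor of $A$. Adding further factors given by [Ta2, Thm. 2], we can assume that $B$ is isogenous to a power of $A$.

Let $\mathcal C$ be the CM abelian scheme, $p$-isogenous to $\mathcal A\times\mathcal B$, whose $p$-divisible group is $\mathcal X^{\rm et}\times\mathcal X^{\rm mult}\times\mathcal G\times\mathcal Y''$. The quasi-isogeny $\mathcal C_k\to A\times B$ is an isomorphism on Dieudonné modules and on all Tate modules away from $p$. So it is an isomorphism. $\square$

**8.3. Remarks.** **(a)** In neither theorem can $\dim B$ be bounded in terms of $p$ and $\dim A$. By [KLSS] and the Krull–Schmidt theorem, only finitely many $p$-divisible groups over $\overline{\mathbb F}_p$ are direct factors of groups of bounded height that have CM lifts. But supersingular abelian surfaces give infinitely many $p$-divisible groups.

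**(b)** Over a finite field one cannot require $B$ to have a CM lift. We use an example from [CCO]. Let $p\equiv\pm2$ modulo $5$, let $k=\mathbb F_{p^2}$, and let $A$ be a simple surface with Weil number $p\zeta_5$. Suppose that $A$ occurs with multiplicity $m$, up to isogeny, in an abelian variety over $k$ that has a CM lift.

Frobenius lies in the CM algebra. So $\mathbb Q(\zeta_5)$ acts on an isogeny factor of the lift of dimension $2m$. The multiplicities of its embeddings on the Lie algebra satisfy $n_\sigma+n_{\bar\sigma}=m$. A Frobenius element of the Galois group inverts $\zeta_5$, so $n_\sigma=n_{\bar\sigma}$. Thus $m$ is even, and $B$ and $A\times B$ cannot both have CM lifts.
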